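\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The round functions of GOST]{The round functions of GOST\\ generate the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the round functions of GOST generate the alternating group on the plaintext space, for every choice of bijective S-boxes. More generally, we consider Feistel networks on words of $n\ge3$ bits in which the key is added modulo $2^n$ and an arbitrary map is then applied, and we determine exactly which maps yield the alternating group. When the group is alternating, it is enough to vary four consecutive round keys, and the number four is best possible.
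\end{abstract}

\maketitle

\section{Introduction}

A block cipher can be weak because its encryption functions generate a small group~\cite{KRS}, or an imprimitive one~\cite{Pat}. Neither happens if the group is alternating, although this alone does not make a cipher secure~\cite{MPW}. The first results of this kind, for families of Feistel-type permutations, are due to Coppersmith and Grossman~\cite{CG} and to Even and Goldreich~\cite{EG}. Wernsdorf treated the round functions of DES~\cite{Wer}. For AES-like ciphers, Caranti, Dalla Volta and Sala introduced the method of proving primitivity and then going through the O'Nan-Scott classification~\cite{CDS1,CDS2}.

Aragona, Caranti and Sala~\cite{ACS} applied this method to an extension of GOST 28147-89~\cite{GOST}, in which unrelated keys are added to both halves of the state, before and after each round. The resulting group $\Gamma$ contains a regular group of translations, and they proved that $\Gamma$ is alternating when the S-boxes are bijective and the rotation is not too short in either direction. As they point out, this leaves undetermined the subgroup $\G$ generated by the rounds of GOST itself.

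Later work on Feistel networks includes conditions for primitivity~\cite{wave}, an analysis of partitions under independent round keys~\cite{ACC}, and sufficient conditions for the alternating group when the round function is of XSL type~\cite{AP}. These papers concern keys that enter by XOR. Among the ciphers of the 2015 Russian standard, Kuznyechik is known to have an alternating group of round functions~\cite{VP}. We know of no such result for GOST, or for its 2015 version Magma~\cite{Magma}.

Here we show that $\G$ is alternating. In fact we replace the S-boxes and the rotation by an arbitrary map $S$, not necessarily bijective, and prove that $\G$ is alternating unless the image of $S$ lies in an affine hyperplane, or $S$ respects congruence modulo some $2^q$ with $0<q<n$. In these two cases $\G$ is not even primitive. We also show that varying four consecutive round keys already produces the alternating group. This is relevant because a cipher may generate much less than its round functions do~\cite{Cal}. For GOST we find the least number of keys needed: it is two or four, depending on the first and the last S-box.

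We keep the two-step plan of~\cite{CDS2,ACS}. However, the arguments of~\cite{ACS} through Goursat's Lemma and Li's theorem~\cite{Li} rely on the regular group of translations, which is not available to us. We use instead the classical fact that the shift acts on the binary sequences of period $2^n$ as a single Jordan block (see~\cite{GC}). The common block systems of modular addition and XOR, which give our second obstruction, are studied in~\cite{PP}.

Section~\ref{sec:gost} fixes the notation. In Section~\ref{sec:smaller} we introduce the groups obtained by varying a few keys, and state the results. The main theorem is proved in Sections~\ref{sec:pri} and~\ref{sec:ons}. In Section~\ref{sec:boxes} we translate it into conditions on the S-boxes and the rotation.

\section{The round functions of GOST}\label{sec:gost}

Let $n\ge3$ and $X=\F_2^n$. We write $+$ for XOR and $\pi_0,\dots,\pi_{n-1}$ for the coordinate functions of $X$. Identifying $y\in X$ with $\sum_i\pi_i(y)2^i\in\Z_{2^n}$, we write $\boxplus$ for addition modulo $2^n$. The $\boxplus$-subgroup $\Span{2^q}$ is also the subspace where $\pi_0,\dots,\pi_{q-1}$ vanish, and it has the same cosets for both operations.

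The plaintext space is $V=X\times X$. Permutations of $V$ act on the right, and all other maps are written on the left. Given any map $S\colon X\to X$, the round function with key $k\in X$ is the permutation
\[
(x,y)\tau_k=(y,\;x+S(y\boxplus k)).
\]
We put $\Sigma=\tau_0$ and
\[
\G=\Span{\tau_k:k\in X}.
\]
The group $\Gamma$ of~\cite{ACS} is generated by $\Sigma$ and all $\boxplus$-translations of $V$. It contains $\G$.

\begin{definition}
Let $n=\delta m$ with $\delta\ge2$, and cut the bit positions $0,\dots,n-1$ into $\delta$ consecutive \emph{bricks} of length $m$. We call $S$ \emph{of GOST type} if $S(y)=R(\gamma(y))$, where $\gamma$ applies a bijective S-box $\gamma_i$ to the $i$-th brick, for $i=1,\dots,\delta$, and $R$ moves every bit from position $p$ to position $p+r \bmod n$, for a fixed $0\le r<n$.
\end{definition}

In GOST and in Magma, $n=32$, $m=4$, $\delta=8$ and $r=11$.

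Let $F$ be a map from $X$ to a vector space over $\F_2$. Its \emph{shifts} are the maps $F_k(y)=F(y\boxplus k)$, and $[F]$ denotes their span. Put $\Delta F=F_1+F$, so that $F_k=(1+\Delta)^kF$ and $\Delta^{2^n}=0$. The \emph{level} $\ell(F)$ is the largest $i$ with $\Delta^iF\ne0$, and $\ell(0)=-1$. (It is one less than the linear complexity of the sequence of values of $F$.) Let $\Pc_l$ be the space of functions $X\to\F_2$ of level at most $l$. The following standard facts will be used throughout.

\begin{lemma}\label{lem:level}\
\begin{enumerate}
\item $\ell(F)<2^q$ if and only if $F$ is constant on the cosets of $\Span{2^q}$. Moreover $\ell(\pi_q)=2^q$.
\item If $\ell(F)=l\ge0$, then $F,\Delta F,\dots,\Delta^lF$ is a basis of $[F]$, and the shift-invariant subspaces of $[F]$ are the $\Delta^i[F]$. The maps $F_k+F$ span $\Delta[F]$.
\item If $u$ is an odd multiple of $2^s$, then the maps $E_u+E$, for $E\in\Delta^i[F]$, form the space $\Delta^{i+2^s}[F]$.
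\item If $F\colon X\to\F_2$ has level $l\ge0$, then $[F]=\Pc_l$ and $\Delta[F]=\Pc_{l-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F_{2^q}+F=\Delta^{2^q}F$ and $\pi_q(y\boxplus2^q)=\pi_q(y)+1$, whence (1). Part (2) holds because $[F]$ is a cyclic space for the nilpotent operator $\Delta$. For (3), note that $(1+\Delta)^u+1$ is $\Delta^{2^s}$ times a polynomial in $\Delta$ with constant term $1$. For (4), the kernel of $\Delta$ consists of the constants, so $\dim\Pc_l\le l+1$.
\end{proof}

\begin{definition}
The map $S\colon X\to X$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\lambda S$ is nonconstant for every nonzero linear $\lambda\colon X\to\F_2$, and
\item[(A2)] there is no $q$, with $0<q<n$, such that $y\equiv y'\pmod{2^q}$ implies $S(y)\equiv S(y')\pmod{2^q}$.
\end{itemize}
\end{definition}

Every bijection satisfies (A1). Put
\[
d_q=\max_{i<q}\ell(\pi_iS),\qquad d=d_n=\ell(S).
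\]
By Lemma~\ref{lem:level}(1), condition (A2) is equivalent to
\begin{equation}\label{eq:dq}
d_q\ge2^q\qquad\text{for } 0<q<n.
\end{equation}
As $n\ge3$, it implies
\begin{equation}\label{eq:d}
d\ge2^{n-1}>n.
\end{equation}

\section{Some smaller groups}\label{sec:smaller}

For $t\ge1$ let
\[
\G_t=\Span{\tau_{k_1}\cdots\tau_{k_t}\Sigma^{-t}:k_1,\dots,k_t\in X}\le\G.
\]
These groups have the following meaning. Suppose that a key schedule allows $t$ consecutive round keys to take all values while the other round keys stay fixed. Then the encryption functions include $g\tau_{k_1}\cdots\tau_{k_t}g'$, for fixed $g,g'$ and all $k_i$. So the group they generate contains $g\G_tg^{-1}$.

Our main result is the following.

\begin{theo}\label{theo:main}
Let $n\ge3$, and let $S\colon X\to X$ be any map. The following are equivalent.
\begin{enumerate}
\item $S$ is admissible.
\item $\G$ is primitive on $V$.
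\item $\G=\Alt(V)$.
\item $\G_4=\Alt(V)$.
\end{enumerate}
\end{theo}

For maps of GOST type this can be made explicit. Within a brick we number the bits from $0$ to $m-1$.

\begin{theo}\label{theo:gost}
Let $S$ be of GOST type, with $n\ge3$.
\begin{enumerate}
\item $\G=\Alt(V)$ if and only if one of the following holds.
\begin{enumerate}
\item $m\le r\le n-m$.
\item $0<r<m$, and there is no $p$ with $r\le p<m$ such that the lowest $p-r$ and the highest $r$ output bits of $\gamma_\delta$ depend only on its lowest $p$ input bits.
\item $0<s<m$, where $s=n-r$, and there is no $p$ with $0<p\le m-s$ such that the output bits $s,\dots,s+p-1$ of $\gamma_1$ depend only on its lowest $p$ input bits.
\end{enumerate}
\item Let $m\ge2$ and $m\le r\le n-m$. The least $t$ with $\G_t=\Alt(V)$ is $4$ if one of the following holds, and is $2$ otherwise.
\begin{itemize}
\item[(C1)] $\lambda\gamma_1+\pi_0$ is constant for some linear $\lambda\colon\F_2^m\to\F_2$.
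\item[(C2)] $\gamma_\delta(z+2^{m-1})+\gamma_\delta(z)$ does not depend on $z$.
\end{itemize}
\end{enumerate}
\end{theo}

Since $\G\le\Gamma\le\Alt(V)$, case (1a) contains the main theorem of~\cite{ACS}, where it is also assumed that $\delta\ge4$ and $m\ge2$. It also covers the parameters of GOST.

\begin{cor}
For any bijective S-boxes, the $2^{32}$ round functions of GOST 28147-89 generate $\Alt(2^{64})$. In particular this holds for Magma.
\end{cor}

\begin{remark}
The bound $n\ge3$ is needed. For $n=2$ all permutations of $X$ are affine. So the exchange of the two bits is admissible, and yet gives $\G\le\AGL(4,2)$.
\end{remark}

\begin{remark}
The key schedule of GOST uses eight key words cyclically for the first $24$ rounds. So GOST reduced to $N$ rounds, with its own schedule, generates $\Alt(V)$ for $4\le N\le12$. If (C1) and (C2) fail, it does so for $2\le N\le14$. In the full cipher each key word is used four times, and our results do \emph{not} determine the group generated by its $2^{256}$ encryption functions.
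\end{remark}

We now describe $\G_t$. Define maps $x_0,x_1,x_2,\ldots\colon V\to X$ by
\[
v\Sigma^j=(x_j(v),x_{j+1}(v)).
\]
Any two consecutive $x_j$ form a system of coordinates on $V$, and
\begin{equation}\label{eq:rec}
x_{j-1}+x_{j+1}=S(x_j).
\end{equation}
Let $M=\Delta[S]$, a shift-invariant space of dimension $d$ (if $S\ne0$). For $f\in M$ and $j\ge1$, let $\alpha_j(f)$ be the permutation of $V$ that fixes $x_j$ and adds $f(x_j)$ to both $x_{j-1}$ and $x_{j+1}$. Thus $\alpha_j(f)=\Sigma^{j-1}\alpha_1(f)\Sigma^{1-j}$, and $\alpha_j(f)$ fixes exactly the points where $f(x_j)=0$. The group
\[
A_j=\{\alpha_j(f):f\in M\}
\]
is elementary abelian and isomorphic to $M$.

\begin{lemma}\label{lem:Aj}
We have $\G_t=\Span{A_1,\dots,A_t}$. If \emph{(A1)} holds, then $f\mapsto f(y)$ maps $M$ onto $X$ for every $y\in X$, and so the orbits of $A_j$ are the fibres of $x_j$.
\end{lemma}

\begin{proof}
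Since $\tau_k=\alpha_1(S_k+S)\Sigma$, we get
\[
\tau_{k_1}\cdots\tau_{k_t}\Sigma^{-t}=\alpha_1(S_{k_1}+S)\cdots\alpha_t(S_{k_t}+S).
\]
Taking all keys but one to be zero gives generators of each $A_j$. If $\lambda$ is linear and $\lambda f(y)=0$ for all $f\in M$, then $\lambda S(y\boxplus k)=\lambda S(y)$ for all $k$. By (A1), $\lambda=0$.
\end{proof}

The next argument is the one used for $\Sigma$ in~\cite{ACS}.

\begin{lemma}\label{lem:even}
$\G\le\Alt(V)$.
\end{lemma}

\begin{proof}
The round $\tau_k$ is $(x,y)\mapsto(x+S_k(y),y)$ followed by the exchange of the two halves. The first map is a product of $2^{n-1}$ transpositions for each $y$ with $S_k(y)\ne0$. The second is a product of $2^{n-1}(2^n-1)$ transpositions.
\end{proof}

In Theorem~\ref{theo:main}, it is now clear that (4) implies (3), and that (3) implies (2). If $\lambda S$ is constant for some $\lambda\neq0$, then $\G$ permutes the fibres of $(x,y)\mapsto(\lambda(x),\lambda(y))$. If (A2) fails for $q$, then $\G$ permutes the cosets of $\Span{2^q}\times\Span{2^q}$. So (2) implies (1). It remains to show that (1) implies (4).

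\section{Primitivity}\label{sec:pri}

In this section and the next, $S$ is admissible and
\[
H=\G_4=\Span{A_1,A_2,A_3,A_4}.
\]
Indices $j,j',j''$ lie in $\{1,2,3,4\}$, and $j,j'$ are called \emph{neighbours} if $|j-j'|=1$. In that case $(x_j,x_{j'})$ are coordinates on $V$. By Lemma~\ref{lem:Aj}, $H$ is transitive.

\subsection{Invariant spaces of functions}

Let $\A$ be a vector space of functions $V\to\F_2$ that contains the constants and is invariant under $H$. Put
\[
\Psi_j=\{\psi\colon X\to\F_2 \;:\; \psi(x_j)\in\A\}.
\]
We will show that a single nonconstant function in some $\Psi_j$ forces $\A$ to be large. This will serve both for block systems and for affine structures.

\begin{lemma}\label{lem:step}
Let $j,j'$ be neighbours. Suppose $\lambda(x_j)+h(x_{j'})\in\A$, where $\lambda\neq0$ is linear and $h\colon X\to\F_2$ is arbitrary. Then $\Pc_{\ell(\lambda S)-1}\subseteq\Psi_{j'}$. In particular, if $\lambda=\pi_0$, then $\pi_0\in\Psi_{j'}$.
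\end{lemma}

\begin{proof}
Applying $\alpha_{j'}(f)$ changes the given function by $\lambda f(x_{j'})$. As $f$ ranges over $M$, the function $\lambda f$ ranges over $\Delta[\lambda S]=\Pc_{\ell(\lambda S)-1}$. Finally $\ell(\pi_0S)=d_1\ge2$ by~\eqref{eq:dq}, and $\pi_0\in\Pc_1$.
\end{proof}

\begin{lemma}\label{lem:lsb}
If some $\Psi_j$ contains a nonconstant function, then $\pi_0$ lies in each of $\Psi_1,\dots,\Psi_4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step} it is enough to find $\pi_0$ in one of these spaces. Among the nonconstant $\psi\in\Psi_j$, choose one whose space of periods
\[
U=\{u\in X:\psi(x+u)=\psi(x)\text{ for all }x\}
\]
has the largest dimension. Let $e$ be the level of the map $\bar S\colon X\to X/U$ induced by $S$. Since $U\ne X$, (A1) gives $e\ge1$.

Suppose $e=1$. Then $\bar S$ takes only two values, so $U$ is a hyperplane by (A1). Let $\lambda$ be the linear function with kernel $U$. Up to additive constants, $\psi=\lambda$ and $\lambda S=\pi_0$. Choose $j',j''$ so that $j,j',j''$ are consecutive, in increasing or decreasing order. By~\eqref{eq:rec}, up to a constant,
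\[
\psi(x_j)=\pi_0(x_{j'})+\lambda(x_{j''}).
\]
Lemma~\ref{lem:step} gives $\pi_0\in\Psi_{j''}$.

Suppose $e\ge2$. Then $\Delta^eS$ and $\Delta^{e-1}S$ belong to $M$, and there are $c\notin U$ and $c'\in X$ such that, for all $y$,
\[
\Delta^eS(y)\equiv c,\qquad \Delta^{e-1}S(y)\equiv c'+\pi_0(y)c\pmod U.
\]
Let $j'$ be a neighbour of $j$. Applying $\alpha_{j'}(\Delta^eS)$ to $\psi(x_j)$, we see that $x\mapsto\psi(x+c)+\psi(x)$ lies in $\Psi_j$. This function is nonzero, and its periods include $U$ and $c$. By the choice of $\psi$ it is the constant $1$. Applying $\alpha_{j'}(\Delta^{e-1}S)$ to $\psi(x_j)$, we now obtain
\[
\psi\bigl(x_j+c'+\pi_0(x_{j'})c\bigr)=\pi_0(x_{j'})+\psi(x_j+c')\in\A.
\]
Lemma~\ref{lem:step} gives $\pi_0\in\Psi_j$.
\end{proof}

\begin{prop}\label{prop:module}
If some $\Psi_j$ contains a nonconstant function, then $\Psi_2$ and $\Psi_3$ contain $\Pc_{2^{n-1}}$. In particular they contain $\pi_0,\dots,\pi_{n-1}$ and the product $\pi_0\pi_1$.
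\end{prop}

\begin{proof}
Let $0<q<n$, and assume that $\pi_0,\dots,\pi_{q-1}$ lie in all four spaces $\Psi_j$. For $q=1$ this is Lemma~\ref{lem:lsb}. Let $j\in\{2,3\}$ and $i<q$. By~\eqref{eq:rec},
\[
\pi_iS(x_j)=\pi_i(x_{j-1})+\pi_i(x_{j+1})\in\A.
\]
By Lemma~\ref{lem:step}, $\Psi_j$ also contains $\Pc_{\ell(\pi_iS)-1}$, and hence $\Pc_{\ell(\pi_iS)}$. So by~\eqref{eq:dq}
\[
\Pc_{2^q}\subseteq\Pc_{d_q}\subseteq\Psi_2\cap\Psi_3.
\]
If $q=n-1$ we are done. Otherwise note that $\pi_0,\dots,\pi_q\in\Psi_2\cap\Psi_3$. By Lemma~\ref{lem:step}, $\Psi_1$ and $\Psi_4$ contain $\Pc_{d_{q+1}-1}$. Since $d_{q+1}-1\ge2^{q+1}-1\ge2^q$, they contain $\pi_q$, and we may proceed with $q+1$.

For the last assertion, $\pi_0\pi_1$ has period $4$, so its level is at most $3<2^{n-1}$.
\end{proof}

Suppose now, for a contradiction, that $H$ preserves a nontrivial block system. There are two cases.

\subsection{The case when some $A_j$ is intransitive on the blocks}

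Let $\A$ be the space of functions that are constant on each block. The union of the blocks in one $A_j$-orbit is a proper, nonempty union of fibres of $x_j$. Its indicator function gives a nonconstant element of $\Psi_j$. By Proposition~\ref{prop:module}, all bits of $x_2$ and $x_3$ are constant on each block. So the blocks are singletons, a contradiction.

\subsection{The case when every $A_j$ is transitive on the blocks}

Since $A_j$ is abelian, an element of $A_j$ that fixes one block fixes them all. Let
\[
N_j=\{f\in M:\alpha_j(f)\text{ fixes every block}\},
\]
and let $i_j$ be the least $i\ge0$ with $\Delta^iM\subseteq N_j$. We claim that
\begin{equation}\label{eq:ij}
1\le i_j\le n<2^{n-1}.
\end{equation}
The lower bound holds because there is more than one block. For the upper bound, if $f\in M$ vanishes somewhere, then $\alpha_j(f)$ fixes a point, so $f\in N_j$. The span of all such $f$ is shift-invariant and has codimension at most $n$ in $M$. It is therefore $\Delta^iM$ for some $i\le n$.

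Let $Z(i)$ be the subspace of $X$ spanned by the values of $\Delta^{i+1}S$. As $\Delta^iM$ is spanned by the shifts of $\Delta^{i+1}S$, we have
\[
Z(i)=\{f(y):f\in\Delta^iM\}\qquad\text{for every } y\in X.
\]
In particular $Z(i)$ decreases as $i$ grows. Put $Z_j=Z(i_j)$. If $j,j'$ are neighbours, the definition of $i_{j'}$ gives
\begin{equation}\label{eq:same}
\parbox{0.8\textwidth}{two points with the same $x_{j'}$, whose coordinates $x_j$ differ by an element of $Z_{j'}$, lie in the same block.}
\end{equation}
We also note that, for $0<q<n$,
\begin{equation}\label{eq:grow}
Z(i)\subseteq\Span{2^q}\quad\Longrightarrow\quad i\ge2^q.
\end{equation}
Indeed the hypothesis says that $d_q\le i$, and~\eqref{eq:dq} applies.

\begin{lemma}\label{lem:val}
Let $u\in X$ be an odd multiple of $2^s$, where $s<n$.
\begin{enumerate}
\item If $u\in Z_{j'}$ for a neighbour $j'$ of $j$, then $2^s\ge i_j$.
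\item If $j\in\{2,3\}$ and $u\in Z_{j-1}\cap Z_{j+1}$, then $2^s>i_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the coordinates $(x_j,x_{j'})$. By~\eqref{eq:same}, the points $v=(0,0)$ and $v'=(u,0)$ lie in one block $B$. For $f\in M$, the points
\[
v\,\alpha_j(f_u)=(0,f(u))\quad\text{and}\quad v'\alpha_j(f)=(u,f(u))
\]
also lie in one block. Hence $B\alpha_j(f_u)=B\alpha_j(f)$, and $f_u+f\in N_j$. By Lemma~\ref{lem:level}(3), $\Delta^{2^s}M\subseteq N_j$.

(2) Take $v,v',B$ as above with $j'=j+1$, and let $g=S_u+S\in M$. In the coordinates $(x_j,x_{j-1})$ we have, by~\eqref{eq:rec},
\[
v=(0,S(0)),\qquad v'=(u,S(u)),\qquad v\,\alpha_j(g)=(0,S(u)).
\]
Since $u\in Z_{j-1}$, the last two points lie in the same block. So $\alpha_j(g)$ fixes $B$, and $g\in N_j$. Together with the proof of (1), this shows that $E_u+E\in N_j$ for all $E\in[S]=M+\F_2S$. By Lemma~\ref{lem:level}(3), $N_j$ contains $\Delta^{2^s}[S]=\Delta^{2^s-1}M$.
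\end{proof}

Let $j\in\{2,3\}$, and choose $q$ with $2^{q-1}\le i_j<2^q$. By~\eqref{eq:ij}, $0<q<n$. Lemma~\ref{lem:val}(2) gives
\[
Z\bigl(\max(i_{j-1},i_{j+1})\bigr)=Z_{j-1}\cap Z_{j+1}\subseteq\Span{2^q},
\]
so $\max(i_{j-1},i_{j+1})\ge2^q>i_j$ by~\eqref{eq:grow}.

Thus the maximum of $i_1,\dots,i_4$ is attained neither at $2$ nor at $3$. Let it be attained at $j\in\{1,4\}$, and let $j'$ be the neighbour of $j$. Then $i_j>i_{j'}\ge1$. Choose $q$ with $2^{q-1}<i_j\le2^q$, so that again $0<q<n$. Lemma~\ref{lem:val}(1) gives $Z_{j'}\subseteq\Span{2^q}$. By~\eqref{eq:grow}, $i_{j'}\ge2^q\ge i_j$, a contradiction.

We have proved that $H$ is primitive.

\section{O'Nan-Scott}\label{sec:ons}

We use the following consequence of the O'Nan-Scott theorem~\cite{LPS} and of Guralnick's classification of the subgroups of prime power index in simple groups~\cite[Theorem 1]{Gur}. The remaining O'Nan-Scott types do not occur, because their degrees are powers of the order of a nonabelian simple group.

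\begin{theo}
A primitive group $H$ on a set $V$ of size $2^b$ satisfies one of the following.
\begin{enumerate}
\item For some identification of $V$ with $\F_2^b$, we have $H\le\AGL(b,2)$.
\item For some identification of $V$ with $\Omega^l$, where $l\ge2$ and $|\Omega|\ge5$, we have $H\le\Sym(\Omega)\wr\Sym(l)$ in product action.
\item $H$ is almost simple. Its socle is $\Alt(V)$, or is isomorphic to $\PSL_a(\beta)$, where $a$ is a prime, $\beta$ is a prime power, and $(\beta^a-1)/(\beta-1)=2^b$.
\end{enumerate}
\end{theo}

In our situation $b=2n$.

\subsection{The affine case}

Let $\A$ be the space of affine functions $V\to\F_2$ for an affine structure preserved by $H$. This structure need not be the one given by XOR.

Since $\dim M=d>n$, some nonzero $f\in M$ has $f(0)=0$. The fixed points of $\alpha_1(f)$ form a nonempty proper affine subspace, which is invariant under the abelian group $A_1$. The elements of $\A$ vanishing on this subspace form a nonzero $A_1$-invariant space. As $A_1$ is a $2$-group, it fixes a nonzero element of that space. This element is nonconstant, and it is a function of $x_1$ by Lemma~\ref{lem:Aj}.

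By Proposition~\ref{prop:module}, the function $\pi_0(x_2)\pi_1(x_2)$ is affine. But it equals $1$ on exactly a quarter of $V$, which no affine function does.

\subsection{The wreath product case}

Put $c=|\Omega|$. Then $c^l=2^{2n}$, so $c$ is a power of $2$ and $c\ge8$.

An elementary abelian $2$-group of permutations of $N$ points has order at most $2^{N/2}$. Indeed it acts regularly on each orbit, and $o\le2^{o/2}$ when $o$ is a power of $2$. The wreath product acts faithfully on $cl$ points, and $|A_1|=2^d$. So by~\eqref{eq:d}
\[
c^{l/2}=2^n\le2d\le cl.
\]
This fails for $l\ge4$, since $8^{l/2-1}>l$. It also fails for $l=3$, since $c$ is then a square, so that $c^{1/2}\ge4$. Hence $l=2$ and $c=2^n$.

The base group $\Sym(\Omega)^2$ is imprimitive, so some generator $a=\alpha_j(f)$ of $H$ lies outside it. As $a$ is an involution, after relabelling one factor it is the map $(\omega_1,\omega_2)\mapsto(\omega_2,\omega_1)$. Its fixed points form the diagonal $D$, of size $2^n$. Therefore $f$ has exactly one zero $y$, and $D$ is the fibre $x_j=y$.

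The centraliser of $a$ in the wreath product is generated by $a$ and the pairs $(g,g)$, with $g\in\Sym(\Omega)$. Its only elements fixing $D$ pointwise are $1$ and $a$. Since $A_j$ centralises $a$, it follows that $f$ is the only nonzero element of $M$ that vanishes at $y$.

On the other hand, by~\eqref{eq:d} the maps $\Delta^iS$ with $d-2^{n-1}<i\le d$ lie in $M$. They span a space of dimension $2^{n-1}>n$, which thus contains a nonzero map vanishing at $y$. This map must be $f$. But it has level less than $2^{n-1}$, so it also vanishes at $y\boxplus2^{n-1}$, a contradiction.

\subsection{The almost simple case}

Here the argument of~\cite{ACS} applies unchanged; its authors thank Sparr and Wernsdorf for it. Suppose $1+\beta+\dots+\beta^{a-1}=2^{2n}$. Then $\beta$ is odd and $a$ is even, so $a=2$ and $\beta=(2^n-1)(2^n+1)$. The two factors are coprime and greater than $1$, so $\beta$ is not a prime power.

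The socle of $H$ is therefore $\Alt(V)$. By Lemma~\ref{lem:even}, $H=\Alt(V)$. This completes the proof of Theorem~\ref{theo:main}.

\begin{remark}
For $S$ of GOST type with $\delta\ge4$, $m\ge2$ and $m\le r\le n-m$, which is the setting of~\cite{ACS}, the classification of finite simple groups can be avoided. (Such an $S$ is admissible, as we check in Section~\ref{sec:rot}.)

The map $\Delta^{2^{n-m}}S=S_{2^{n-m}}+S$ depends only on the last brick of its argument, and its values are supported on the rotated last brick. So $f=\Delta^{2^{n-m}+1}S\in M$, which is nonzero by~\eqref{eq:d}, has its support $Y$ inside the set $\{y:y\equiv-1\bmod 2^{n-m}\}$, of size $2^m$. The last brick is disjoint from its rotation, so $x+f(y)\notin Y$ for $x,y\in Y$.

In the coordinates $(x_1,x_2)$, the supports of $\alpha_1(f)$ and $\alpha_2(f)$ are $Y\times X$ and $X\times Y$, and $\alpha_2(f)$ does not preserve the former. Hence their commutator is nontrivial, and it moves at most $3|Y|^2\le3\cdot4^m$ points. For GOST this is at most $768$. By elementary results of Babai and Bochert, a nontrivial element of a primitive group of degree $N$ not containing $\Alt(N)$ moves at least $(\sqrt N-1)/2$ points~\cite[Sections 5.3 and 5.4]{DM}. Since $3\cdot4^m<(2^n-1)/2$, Section~\ref{sec:pri} already gives $H=\Alt(V)$.
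\end{remark}

\section{S-boxes and rotations}\label{sec:boxes}

We now prove Theorem~\ref{theo:gost}. If $S$ is of GOST type, then $S(y)\bmod2^q$ consists of the bits of $\gamma(y)$ whose positions lie in the cyclic interval
\[
I_q=\{n-r,\ n-r+1,\ \dots,\ n-r+q-1\}\pmod n.
\]

\subsection{The extent of the rotation}\label{sec:rot}

As $S$ is bijective, (A1) holds, and we must decide when (A2) fails. For $r=0$ it fails with $q=m$. Let $r>0$, and suppose that (A2) fails for $q$.

Any $p$ output bits of a bijective S-box take all $2^p$ values, so they cannot be determined by fewer than $p$ input bits. Hence no brick contains more elements of $I_q$ than of $\{0,\dots,q-1\}$. Both sets have size $q$, so
\begin{equation}\label{eq:count}
\text{$I_q$ and $\{0,\dots,q-1\}$ meet each brick in equally many positions.}
\end{equation}
In particular $I_q$ meets the first brick, and it does not contain the last one, because $q<n$.

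If $m\le r\le n-m$, then $I_q$ starts after the first brick, and no later than the beginning of the last. To reach the first brick it must cover the last one. This is a contradiction, so $S$ is admissible.

If $0<r<m$, then $I_q$ meets the last brick, so $q>n-m$ by~\eqref{eq:count}. Then $I_q$ contains all the other bricks, which means that $q=n-m+p$ with $r\le p<m$. For any such $q$, the part of $I_q$ in the last brick consists of its lowest $p-r$ and highest $r$ positions. So (A2) fails for $q$ exactly when $\gamma_\delta$ has the property excluded in (1b).

Finally let $0<s<m$, where $s=n-r$. If $q+s>m$, then $I_q$ meets the second brick, so $q>m$. By~\eqref{eq:count}, $I_q$ then contains the first brick, and to do so it must cover the last one. Hence $q\le m-s$. For any such $q$, (A2) fails exactly when $\gamma_1$ has the property excluded in (1c), with $p=q$.

Part (1) of Theorem~\ref{theo:gost} now follows from Theorem~\ref{theo:main}.

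\begin{remark}
When (A2) fails, the cosets of $\Span{2^q}\times\Span{2^q}$ are blocks for $\Gamma$ too. This happens, for instance, if $m\ge2$, $r=1$, and the highest output bit of $\gamma_\delta$ equals its lowest input bit. So the extension of primitivity to all nontrivial rotations, suggested in Section 3 of the 2015 preprint of~\cite{ACS}, does require a condition on the S-boxes.
\end{remark}

\subsection{The number of keys}

The case of two keys can be settled for an arbitrary map $S$.

\begin{prop}\label{prop:two}
Let $n\ge3$. Then $\G_2=\Alt(V)$ if and only if $\Delta S$ is admissible.
\end{prop}

\begin{proof}
Use the coordinates $(x_1,x_2)$, and let $w$ exchange them. Then $w$ conjugates $A_1$ to $A_2$, so $\G_2$ has index at most $2$ in $\Span{\G_2,w}$. The elements $\alpha_2((\Delta S)_k)\,w$ are the round functions built from $\Delta S$ in place of $S$. If $\Delta S$ is admissible, they generate $\Alt(V)$ by Theorem~\ref{theo:main}. By Lemma~\ref{lem:even} and the simplicity of $\Alt(V)$, we get $\G_2=\Alt(V)$.

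Conversely, $M$ is spanned by the shifts of $\Delta S$. If $\Delta S$ violates (A1) for some $\lambda$, or (A2) for some $q$, then so does every $f\in M$. Then $\G_2$ preserves one of the partitions described at the end of Section~\ref{sec:smaller}.
\end{proof}

Now let $S$ be of GOST type, with $m\ge2$ and $m\le r\le n-m$. We know that $\G_4=\Alt(V)$, while $\G_1$ is abelian.

Suppose first that neither (C1) nor (C2) holds. We show that $\Delta S$ is admissible, so that $\G_2=\Alt(V)$.

If $\lambda\Delta S$ is constant and $\lambda\ne0$, then $\lambda S+\pi_0$ is constant. Now $\lambda S$ is a sum of components of the S-boxes, evaluated on distinct bricks, and each nonzero component is nonconstant. So only $\gamma_1$ contributes, and (C1) holds. Thus $\Delta S$ satisfies (A1).

If $\Delta S$ violates (A2) for $q$, then $d_q\le2^q$, so $S(y)\bmod2^q$ depends only on the bits $0,\dots,q$ of $y$. If $q\le r$, then $I_q$ misses the first brick. The $q$ bits of $S(y)\bmod 2^q$ then depend only on the bits of $y$ in positions from $m$ to $q$. There are fewer than $q$ of these, which is impossible. So $q>r$, and $I_q$ contains the last brick. This forces $q=n-1$. Now $d_{n-1}\le2^{n-1}$ says that $S_{2^{n-1}}+S$ is constant modulo $2^{n-1}$, which gives (C2). Thus $\Delta S$ satisfies (A2).

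It remains to show that $\G_3$ is not primitive when (C1) or (C2) holds. In case (C1) there is a linear $\lambda\ne0$ on $X$ with $\lambda S+\pi_0$ constant, so $\lambda f$ is constant for each $f\in M$. Then $A_1$, $A_2$ and $A_3$ permute the two fibres of $\lambda(x_2)$. In case (C2), every $f\in M$ satisfies $f(y+2^{n-1})=f(y)$. The involution that fixes $x_2$ and adds $2^{n-1}$ to $x_1$ and $x_3$ then commutes with $A_1$, $A_2$ and $A_3$, so its orbits are permuted by $\G_3$. This completes the proof of Theorem~\ref{theo:gost}.

\begin{remark}
Identity S-boxes satisfy both (C1) and (C2), so the number four in Theorem~\ref{theo:main} cannot be lowered, even with the parameters of GOST. In Magma~\cite{Magma} the first and last S-boxes are
\begin{align*}
\gamma_1&=(12,4,6,2,10,5,11,9,14,8,13,7,0,3,15,1),\\
\gamma_8&=(1,7,14,13,0,5,8,3,4,15,10,6,9,12,11,2).
\end{align*}
The XORs of consecutive entries of $\gamma_1$ include $2$, $4$ and $6$, and no linear function equals $1$ on all three. So (C1) fails. Also $\gamma_8(0)+\gamma_8(8)=5$ and $\gamma_8(1)+\gamma_8(9)=8$, so (C2) fails. Hence for Magma two consecutive round keys suffice.
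\end{remark}

\end{document}
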